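\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aut}{\underline{\mathrm{aut}}}
\newcommand{\uend}{\underline{\mathrm{end}}}
\newcommand{\ot}{\otimes}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Tr}{Tr}

\title{Global dimension of Manin's universal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finite free resolution of the universal Hopf algebra $\aut(A)$ coacting on a Koszul Artin--Schelter regular algebra $A$ of any dimension $d\geq 2$. We prove that $\aut(A)$ is homologically smooth of global dimension $d$, that its cohomology is the weight zero Hochschild cohomology of $A$, and that it is never Artin--Schelter Gorenstein. We prove corresponding results for the quotients in which the quantum determinant is trivial or central. The resolution is obtained by cancelling the coherence cells of a family of adjunctions in pairs.
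\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the global dimension of Manin's \textbf{universal quantum group} $\aut(A)$, the universal Hopf algebra with a graded coaction on a Koszul Artin--Schelter regular algebra $A$ \cite{manin}. Such an algebra is a noncommutative analogue of a polynomial ring, and $\aut(A)$ plays the role of its general linear group. In the spirit of \cite{ast}, Walton and Wang \cite{ww} asked whether the universal quantum groups of a regular algebra share its homological properties (see also \cite{cww}). The two homological conditions defining regularity are finite global dimension and the Gorenstein condition. We settle both for all Koszul $A$: the first passes to $\aut(A)$, and the second does not.

For the precise statement, write $A=T(V)/(R)$ over a field $k$, and let $K_i\subset V^{\ot i}$ be the intersection of the subspaces $V^{\ot j}\ot R\ot V^{\ot (i-j-2)}$. We denote by $\Hoch^i(A,A)_0$ the part of Hochschild cohomology represented by degree preserving cochains.

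\begin{theorem}[Main Theorem]\label{main}
Let $A$ be a Koszul Artin--Schelter regular algebra of dimension $d\geq 2$, and let $H=\aut(A)$.
\begin{enumerate}
\item There is a resolution by free $H$-bimodules
$$0\to H\ot(A_d^*\ot K_d)\ot H\to\cdots\to H\ot(A_1^*\ot K_1)\ot H\to H\ot H\to H\to 0.$$
\item We have $\Ext^i_H(k,k)\cong\Hoch^i(A,A)_0$ for all $i$.
\item The vector space $\Ext^d_H(k,H)$ is infinite dimensional.
\end{enumerate}
In particular, $H$ is homologically smooth, has global dimension $d$, and is not Artin--Schelter Gorenstein.
\end{theorem}

For example, if $A$ is the polynomial ring on $V$, then $\Ext^i_H(k,k)\cong\Hom(\Lambda^iV,S^iV)$.

Manin's universal bialgebra $B=\uend(A)$ is Koszul, and the complex in (1) is its Koszul resolution with scalars extended to $H$. The difficulty is exactness. The algebra $H$ is obtained from $B$ by inverting finitely many matrices, and such localizations need not preserve either exactness or finiteness of global dimension \cite{nrs}. We therefore write down a larger presentation of $H$, which yields an infinite resolution. Inverting the matrix of a comodule gives that comodule a dual, so the extra generators of this resolution are coherence cells for adjunctions. Following an idea of Ara\'ujo \cite{araujo}, we cancel them in pairs. For (3), we identify the top cohomology with a space of traces and use cyclic invariance to reduce to a polynomial ring.

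In Section \ref{more}, we treat the quotients of $\aut(A)$ in which the quantum determinant is trivial or central. For $d\geq 3$ their global dimensions are $d$ and $d+1$, and neither is Gorenstein.

\begin{remark}
The field is arbitrary, and $A$ need not be noetherian or have polynomial growth. Koszulity is used throughout, and we prove nothing about regular algebras which are not Koszul.
\end{remark}

\subsection{Coherence cells as syzygies}\label{informal}

This subsection is motivation only. The main result of \cite{araujo} says that a left adjoint in a $4$-category extends essentially uniquely to a short list of coherence data. The mechanism, visible in Sections 3 and 5 of that paper, is that the data can be added two cells at a time, with the higher cell determining the lower one. This is why the second swallowtail and the butterfly relations can be left out.

Our infinite resolution has generators indexed by words in the letters $\pm1,\dots,\pm d$, where $b$ stands for the comodule $K_b$ and $-b$ for its dual. The alternating words in $b$ and $-b$ correspond to the coherence cells of this duality, and we pair them as follows.
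\begin{center}
\begin{tabular}{ll|ll}
$(-b)$ & dual & $(-b,b)$ & counit\\
$(b,-b)$ & unit & $(b,-b,b)$ & cusp\\
$(-b,b,-b)$ & second cusp & $(-b,b,-b,b)$ & swallowtail\\
$(b,-b,b,-b)$ & second swallowtail & $(b,-b,b,-b,b)$ & butterfly
\end{tabular}
\end{center}
Up to exchanging unit and counit, this is the pairing of \cite{araujo}. Our $d$ dualities also interact through the inclusions $K_{a+b}\subset K_a\ot K_b$, which produces many more cells. The main step is to extend the pairing to every word containing a negative letter.

\subsection{Related work}

For $d=2$, the quotient of $\aut(A)$ with trivial determinant is the quantum group of a bilinear form. Bichon \cite{bichon}, extending work of Collins, H\"artel and Thom \cite{cht}, resolved its trivial module and showed that it is twisted Calabi--Yau of dimension $3$. Walton and Wang \cite{ww} studied this quotient and the one with central determinant, again for $d=2$. Presentations in higher dimensions appear in \cite{bdv,cww}. As far as we know, even finiteness of the global dimension was open for $d\geq 3$.

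The closest work in arbitrary dimension is that of Raedschelders and Van den Bergh \cite{rvdb}, which concerns comodules. They prove that $\aut(A)$ is quasi-hereditary as a coalgebra and that its monoidal category of comodules depends only on $d$. Our presentation is a variant of theirs, and the description of the associated graded algebra in Section \ref{presentation} is close to their filtration of $\aut(A)$. We give a direct proof, since we need the higher syzygies as well.

The algebras $H(A,A')$ below form a cogroupoid in the sense of \cite{cogroupoids}. Cogroupoids attached to superpotentials, and the invariance of quantum dimensions in them, are studied in \cite{hnuvvw,hnuvvw2}. The idea of moving homological properties along a cogroupoid comes from \cite{bichon,wyz}. Cancellation of paired generators is the basis of collapsing schemes and algebraic Morse theory \cite{brown,skoldberg}, and the cells of the free adjunction are also attached in pairs in \cite{rv}.

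\subsection{Future work}

The first case not covered here is that of cubic regular algebras of dimension $3$. It would also be interesting to compute $\Ext^i_H(k,H)$ for $i<d$. We state a conjecture about this in Section \ref{conj}.

\section{Background}

We fix notation and collect the facts about Koszul algebras that we need. Modules are left modules unless stated otherwise. An algebra is \textbf{homologically smooth} if it has a finite resolution by finitely generated projective bimodules. The length of such a resolution bounds the global dimension. The \textbf{Artin--Schelter Gorenstein} condition on an augmented algebra $Z$ requires $\bigoplus_i\Ext^i_Z(k,Z)$ to be one dimensional.

\subsection{Koszul algebras}

Let $G$ be a finite dimensional vector space and $\RR\subset G\ot G$ a subspace. Inside $G^{\ot n}$, put
$$\RR_i=G^{\ot(i-1)}\ot\RR\ot G^{\ot(n-i-1)},\qquad C_n=\RR_1\cap\dots\cap\RR_{n-1},$$
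with $C_0=k$ and $C_1=G$. A basis is \textbf{adapted} to a family of subspaces if each of them is spanned by a subset of the basis. It is then adapted to their sums and intersections too. By Backelin's criterion, $T(G)/(\RR)$ is Koszul if and only if every $G^{\ot n}$ has a basis adapted to $\RR_1,\dots,\RR_{n-1}$ \cite[Ch.~1, Proposition 7.1 and Ch.~2, Theorem 4.1]{pp}.

\begin{proposition}\label{pbw}
Let $\tR\subset k\oplus G\oplus G^{\ot2}$ be a subspace with projection $\RR\subset G^{\ot 2}$, and let $Z=T(G)/(\tR)$. Suppose that:
\begin{enumerate}
\item[(a)] $T(G)/(\RR)$ is Koszul;
\item[(b)] the projection $\tR\to\RR$ is bijective;
\item[(c)] for each $c\in C_3$, its lifts $c^L\in\tR\ot G$ and $c^R\in G\ot\tR$ satisfy $c^L-c^R\in\tR$.
\end{enumerate}
Then $\operatorname{gr}Z\cong T(G)/(\RR)$, and in particular $Z\neq0$. Moreover, $Z\ot C_\bullet\ot Z$ is a subcomplex of the normalized bar complex $Z\ot(Z/k)^{\ot\bullet}\ot Z$, and is a resolution of the bimodule $Z$.
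\end{proposition}

\begin{proof}
The first statement is the Poincar\'e--Birkhoff--Witt theorem of \cite{bg} and \cite[Ch.~5, Theorem 2.1]{pp}. The second is also standard, and we recall the argument. Define $\alpha:\RR\to G$ by requiring $r-\alpha(r)\in\tR+k$. On $Z\ot C_n\ot Z$ the bar differential is $\partial=\sum_{i=0}^n(-1)^i\partial_i$. The \textbf{outer faces} $\partial_0,\partial_n$ multiply into the copies of $Z$, and the \textbf{inner face} $\partial_i$ applies $\alpha$ in positions $i,i+1$. For $c\in C_n$, an inner face $\partial_ic$ lies in $\RR_j$ unless $i\in\{j,j+1\}$, and $\partial_jc-\partial_{j+1}c$ lies in $\RR_j$ by (c). So we have a subcomplex. Filter it by total degree. The associated graded complex is the Koszul bimodule resolution of $T(G)/(\RR)$, which gives exactness.
\end{proof}

\subsection{Regular algebras}

Fix $d\geq2$. From now on, a \textbf{regular algebra} is a Koszul algebra $A=T(V)/(R)$ which has global dimension $d$ and is Artin--Schelter Gorenstein. Its spaces $C_n$ are denoted by $K_n$. The Koszul dual of $A$ is a Frobenius algebra \cite[Proposition 5.10]{smith}. Thus $K_a=0$ for $a>d$, the space $K_d$ is a line, and a generator $\omega\in K_d$ is a nondegenerate tensor in $K_a\ot K_{d-a}$ for $0\leq a\leq d$. We fix $\omega$ for each regular algebra. Primes indicate the objects attached to a second regular algebra $A'$.

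Write $\omega=\sum x_i\ot y_i$ for bases $(x_i)$ of $V$ and $(y_i)$ of $K_{d-1}$. There is a unique $\sigma\in GL(V)$ with $\omega=\sum y_i\ot\sigma(x_i)$. In other words, $\omega$ is fixed by the \textbf{rotation} $x\ot y\mapsto y\ot\sigma(x)$ of $V^{\ot d}$. The $d$-th power of the rotation is $\sigma^{\ot d}$, so $\sigma^{\ot d}\omega=\omega$. Since $R$ is spanned by the contractions of $\omega$ in its first $d-2$ factors, $\sigma$ extends to an automorphism of $A$.

\subsection{Matrices}

Given finite dimensional spaces $M,M'$, a \textbf{matrix} $f:M\to M'$ over an algebra $Z$ is an element of $\Hom(M,M')\ot Z$. Its \textbf{entries} are the elements $\lambda fm\in Z$, for $\lambda\in M'^*$ and $m\in M$. Composites and tensor products of matrices multiply the $Z$-components in the order written. We denote the transpose by $f^t$. Note that $f$ is invertible over $Z^{op}$ if and only if $f^t$ is invertible over $Z$. The \textbf{generic matrix} over $T(M'^*\ot M)$ has entry $\lambda\ot m$ at $(\lambda,m)$.

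\subsection{Universal quantum groups}\label{uqg}

Graded algebra maps $\rho:A\to A'\ot Z$ correspond to matrices $u:V\to V'$ over $Z$ such that $u\ot u$ carries $R$ into $R'$. The universal example is
$$B(A,A')=T(V'^*\ot V)/(R'^\perp\ot R).$$
Tensor products of adapted bases show that this algebra is Koszul, with $C_n=A_n'^*\ot K_n$. The matrix $u^{\ot a}$ restricts to a matrix $u_a:K_a\to K_a'$. The \textbf{quantum determinant} $D$ is defined by $u_d\,\omega=\omega'D$.

\begin{definition}
Let $H(A,A')$ be the algebra obtained from $B(A,A')$ by universally inverting $u_1,\dots,u_d$. Put $v_a=(u_a^{-1})^t:K_a^*\to K_a'^*$ and $\overline H(A,A')=H(A,A')/(D-1)$.
\end{definition}

\begin{lemma}\label{cramer}
The matrices $u_a$, $v_a$, $u_a^t$ and $v_a^t$ are invertible over $H(A,A')$.
\end{lemma}

\begin{proof}
Choose bases, and let $W$ be the invertible matrix of coefficients of $\omega\in K_a\ot K_{d-a}$. The equation $(u_a\ot u_{d-a})\omega=\omega'D$ reads $u_aWu_{d-a}^t=W'D$. So $u_{d-a}^t$ is invertible, and so is $v_a=(W'^t)^{-1}(u_{d-a}D^{-1})W^t$. The remaining cases hold by definition.
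\end{proof}

Composition of matrices defines algebra maps $\Delta:H(A,A'')\to H(A',A'')\ot H(A,A')$, written $h\mapsto h_{(1)}\ot h_{(2)}$. They are coassociative, with counits $\varepsilon:H(A,A)\to k$ given by $u\mapsto 1$.

Now let $Z=H(A,A')$. The $a$-th tensor power of $u^{-1}$, computed over $Z^{op}$, is the inverse of $u^{\ot a}$ over $Z$. It therefore restricts to $u_a^{-1}:K'_a\to K_a$, which is invertible over $Z^{op}$ by Lemma \ref{cramer}. We obtain an antihomomorphism $S:H(A',A)\to H(A,A')$ with $S(u_a)=u_a^{-1}$, and hence $S(v_a)=v_a^{-1}$. The identities
\begin{equation}\label{antipode}
S(h_{(1)})h_{(2)}=\varepsilon(h)1,\qquad h_{(1)}S(h_{(2)})=\varepsilon(h)1\qquad(h\in H(A,A))
\end{equation}
hold on generators, and therefore in general, for any choice of the middle algebra $A'$ in $\Delta$. All this structure descends to the quotients $\overline H(A,A')$.

In particular, $H(A,A)$ is a Hopf algebra. The matrix of a finite dimensional comodule over any Hopf algebra is invertible, so $H(A,A)$ is the universal Hopf algebra $\aut(A)$. The bialgebra $B(A,A)$ is $\uend(A)$.

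\section{The presentation}\label{presentation}

We now give a presentation of $H(A,A')$ to which Proposition \ref{pbw} applies. It has the entries of all the $u_a$ and $v_a$ as generators.

\subsection{Merging letters}

Let $E_a=K_a^*$. Make $E=\bigoplus E_a$ an algebra, and $K=\bigoplus K_a$ an $E$-module, by
$$(\xi\eta)(m)=(\eta\ot\xi)(m),\qquad \xi m=(\xi\ot1)(m).$$
By nondegeneracy of $\omega$, the map $\iota:E\to K$, $\xi\mapsto\xi\omega$, is an isomorphism of $E$-modules. Put $M_a=K_a$ and $M_{-a}=E_a$, so that $M_0=k$.

\begin{definition}
A \textbf{letter} is a nonzero integer $y$ with $|y|\leq d$. Its \textbf{range} is $[0,d]$ if $y>0$ and $[-d,0]$ if $y<0$. A pair of letters $(x,y)$ is \textbf{mergeable} if $x+y$ is in the range of $y$.
\end{definition}

For a mergeable pair, $M_y$ and $M_{x+y}$ belong to the same module, either $K$ or $E$. Using the action on that module, define
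\begin{align*}
\mu&:M_x\ot M_y\to M_{x+y}, & \mu(\xi\ot m)&=\xi m, &&\text{if }x<0,\\
\delta&:M_{x+y}\to M_x\ot M_y, & (\xi\ot1)\delta(m)&=\xi m\ \text{ for all }\xi\in E_x, &&\text{if }x>0.
\end{align*}
If $x,y>0$, then $\delta$ is the inclusion $K_{x+y}\subset K_x\ot K_y$. If $x,y<0$, then $\mu$ is the transpose of such an inclusion, with the factors reversed. The isomorphism $\iota$ turns the other cases into these, with $K_0$ allowed as a factor. Hence every $\delta$ is injective and every $\mu$ is surjective. When $x+y=0$, they are the coevaluation and the evaluation. We read $\delta$ and $\mu$ as identities when $x$ or $y$ is $0$.

For a triple $(x,y,z)$ with $(x,y)$ and $(y,z)$ mergeable and $x+y+z$ in the range of $z$, we have
\begin{equation}\label{ids}
\begin{aligned}
(\delta\ot1)\delta&=(1\ot\delta)\delta &&(x,y>0), &\qquad (1\ot\mu)(\delta\ot1)&=\delta\mu&&(x>0>y),\\
\mu(\mu\ot1)&=\mu(1\ot\mu)&&(x,y<0), & (\mu\ot1)(1\ot\delta)&=\delta\mu&&(x<0<y).
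\end{aligned}
\end{equation}
Indeed, after applying functionals to all output factors but the last, each identity becomes $(\eta\xi)m=\eta(\xi m)$. In the two mixed cases the condition on $x+y+z$ is automatic, because it lies between $z$ and $y+z$.

\subsection{Generators and relations}

\begin{definition}
For each letter $x$, let $G_x=M_x'^*\ot M_x$, with generic matrix $g_x:M_x\to M'_x$. Put $G=\bigoplus G_x$ and $g_0=1$. Let $\tR\subset T(G)$ be spanned by the entries of the matrices
$$r_{x,y}=\begin{cases}(g_x\ot g_y)\delta-\delta'g_{x+y}&\text{if }x>0,\\ \mu'(g_x\ot g_y)-g_{x+y}\mu&\text{if }x<0,\end{cases}$$
for all mergeable pairs. We set $r_{x,y}=0$ if $x$ or $y$ is $0$.
\end{definition}

\begin{lemma}\label{present}
The assignment $g_a\mapsto u_a$, $g_{-a}\mapsto v_a$ gives an isomorphism $T(G)/(\tR)\cong H(A,A')$. The generators and relations involving only positive letters present $B(A,A')$.
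\end{lemma}

\begin{proof}
The positive relations say that $g_1^{\ot a}$ restricts to $g_a$ on $K_a$, which proves the second claim. The relations $r_{a,-a}$ and $r_{-a,a}$ say that $g_{-a}^t$ is inverse to $g_a$. So these relations together present $H(A,A')$, and we must check that the others follow.

Each relation says that tensor products of the $g_x$ intertwine a certain linear map with its primed version. This property is closed under composites and tensor products, and we know it for inclusions, evaluations and coevaluations. The action of $E$ on $K$ is an inclusion followed by an evaluation. The product $E_a\ot E_b\to E_{a+b}$ is obtained by inserting the coevaluation in $K_{a+b}\ot E_{a+b}$ on the right and acting twice on $K_{a+b}$. Finally, $\delta=(1\ot\mu)(\mathrm{coev}\ot1)$.
\end{proof}

\subsection{The higher cells}

Let $w=(x_1,\dots,x_n)$ be a word, and put $M_w=M_{x_1}\ot\dots\ot M_{x_n}$. Cutting $w$ after each negative letter divides it into \textbf{$\delta$-runs}. Cutting it after each positive letter divides it into \textbf{$\mu$-runs}.

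\begin{definition}
A word is \textbf{admissible} if the sum of each run, of either kind, lies in the range of the last letter of that run. For such a word, let
$$I_w=\bigotimes_{\delta\text{-runs }s}M_{\operatorname{sum}(s)},\qquad O_w=\bigotimes_{\mu\text{-runs }s}M'_{\operatorname{sum}(s)},\qquad C_w=O_w^*\ot I_w.$$
Iterating $\delta$ embeds $I_w$ in $M_w$, and iterating $\mu'$ maps $M'_w$ onto $O_w$. In this way we regard $C_w$ as a subspace of $M_w'^*\ot M_w\subset G^{\ot n}$.
\end{definition}

\begin{lemma}\label{koszul}
The algebra $T(G)/(\RR)$ is Koszul, and $C_n$ is the direct sum of the $C_w$ over the admissible words of length $n$.
\end{lemma}

\begin{proof}
Each $\RR_i$ is the direct sum of its parts in the spaces $M_w'^*\ot M_w$. If $x_i>0$, this part is $M_w'^*\ot U_i$, where $U_i\subset M_w$ is the image of $\delta$ in positions $i,i+1$. If $x_i<0$, it is $F_i\ot M_w$, where $F_i\subset M_w'^*$ is the image of the transpose of $\mu'$. For a pair which is not mergeable, these subspaces are zero.

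Consider the tensor factor of $M_w$ given by one $\delta$-run. Applying $\iota$ to its last letter if that is negative, we identify it with $K_{a_1}\ot\dots\ot K_{a_m}\subset V^{\ot a}$, where $a=\sum a_j$ and only $a_m$ can be $0$. The subspaces $U_i$ belonging to this run become
$$K_{a_1}\ot\dots\ot K_{a_j+a_{j+1}}\ot\dots\ot K_{a_m}.$$
These, and the factor itself, are intersections of the relation subspaces of $A$ in $V^{\ot a}$. Since $A$ is Koszul, they have an adapted basis. Their intersection is $K_a$, which is nonzero exactly when the sum of the run is in range.

In the same way, the factor of $M_w'^*$ given by a $\mu$-run is dual to some $E'_{a_1}\ot\dots\ot E'_{a_m}$. It is thus $K'_{a_m}\ot\dots\ot K'_{a_1}$, and the same argument applies to the $F_i$, using Koszulity of $A'$. The tensor product of all these bases is adapted to the $\RR_i$, and the intersection of the $\RR_i$ is as stated.
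\end{proof}

\begin{proposition}\label{big}
Both presentations in Lemma \ref{present} satisfy the hypotheses of Proposition \ref{pbw}. In particular, $H(A,A')\neq0$.
\end{proposition}

\begin{proof}
Condition (a) is Lemma \ref{koszul}. Condition (b) holds because $\delta$ is injective and $\mu'$ is surjective. For (c), let $w=(x,y,z)$ be admissible and $c\in C_w$. Then $c^L$ and $c^R$ are the entries at $c$ of the following matrices $I_w\to O_w$.
$$\begin{array}{c|c|c|c}
x,y&c^L&c^R&c^L-c^R\\\hline
+,+&(r_{x,y}\ot g_z)\delta&(g_x\ot r_{y,z})\delta&(1\ot\delta')r_{x,y+z}-(\delta'\ot1)r_{x+y,z}\\
-,-&\mu'(r_{x,y}\ot g_z)&\mu'(g_x\ot r_{y,z})&r_{x,y+z}(1\ot\mu)-r_{x+y,z}(\mu\ot1)\\
+,-&(1\ot\mu')(r_{x,y}\ot g_z)&(g_x\ot r_{y,z})(\delta\ot1)&r_{x,y+z}\mu-\delta'r_{x+y,z}\\
-,+&(r_{x,y}\ot g_z)(1\ot\delta)&(\mu'\ot1)(g_x\ot r_{y,z})&\delta'r_{x,y+z}-r_{x+y,z}\mu
\end{array}$$
The last column follows from \eqref{ids}. In the third row, for instance, the cubic terms cancel and leave
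$$(g_x\ot g_{y+z})(1\ot\mu)(\delta\ot1)-(1\ot\mu')(\delta'\ot1)(g_{x+y}\ot g_z)=(g_x\ot g_{y+z})\delta\mu-\delta'\mu'(g_{x+y}\ot g_z),$$
and we add and subtract $\delta'g_{x+y+z}\mu$. All entries of the matrices in the last column lie in $\tR$, which proves (c). The same arguments apply to the positive letters alone.
\end{proof}

\section{Proof of the Main Theorem}

Write $H=H(A,A)$ and $B=B(A,A)$. We keep the primes in the notation, to tell the two factors of $C_w$ apart. By Proposition \ref{big}, we have a bimodule resolution $P=H\ot C_\bullet\ot H$ of $H$, with one summand $P_w=H\ot C_w\ot H$ for each admissible word. An outer face deletes the first or last letter. An inner face replaces two adjacent letters by their sum, and vanishes if that sum is $0$. So the words without negative letters span a subcomplex $P^+$.

Theorem \ref{main} will follow from two Lemmas.

\begin{lemma}\label{cancel}
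The complex $P/P^+$ is acyclic.
\end{lemma}

\begin{lemma}\label{top}
The space $\Ext^d_H(k,H)$ is infinite dimensional.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cancel}, $P^+$ is a resolution of $H$. It is obtained by applying $H\ot_B-\ot_BH$ to the bimodule resolution of $B$ given by the positive letters. That resolution is homotopy equivalent to the Koszul resolution $B\ot(A_\bullet^*\ot K_\bullet)\ot B$. Hence
$$L=H\ot(A_\bullet^*\ot K_\bullet)\ot H$$
is homotopy equivalent to $P^+$, which proves (1).

For an $H$-module $N$, let $X_N=A\ot N$ be the graded $A$-bimodule on which $A$ acts through $\rho:A\to A\ot H$ on the left and by multiplication on the right. The free resolution $L\ot_Hk$ of $k$ shows that $\Ext_H(k,N)$ is the cohomology of the spaces $\Hom(K_i,A_i\ot N)$. The differential is the restriction to $K_{i+1}$ of
\begin{equation}\label{diff}
(\partial f)(x_0\ot\dots\ot x_i)=x_0\cdot f(x_1\ot\dots\ot x_i)+(-1)^{i+1}f(x_0\ot\dots\ot x_{i-1})\cdot x_i,
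\end{equation}
with the actions taken in $X_N$. This is the degree preserving part of the complex computing $\Hoch(A,X_N)$ from the Koszul resolution $A\ot K_\bullet\ot A$. Taking $N=k$ proves (2). Part (3) is Lemma \ref{top}, whose proof will use (1) and \eqref{diff}.
\end{proof}

\begin{remark}
The same argument gives $\Tor_i^B(H,H)=0$ for $i>0$. Thus $\uend(A)\to\aut(A)$ is a stably flat localization in the sense of \cite{nrs}.
\end{remark}

\subsection{The coherence cells cancel in pairs}

\begin{proof}[Proof of Lemma \ref{cancel}]
An admissible word containing a negative letter is uniquely a concatenation $pq$, where the \textbf{head} $p$ ends in a negative letter and the \textbf{tail} $q=(a_1,\dots,a_j)$ is positive, possibly empty. Let $-b$ be the sum of the final maximal block of negative letters in $p$. Then $pq$ is admissible if and only if $p$ is admissible and either $q$ is empty, or $a_1\geq b$ and $\sum a_i\leq d$.

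Call $q$ \textbf{upper} if it begins with $b$, and \textbf{lower} otherwise. For fixed $p$, there is a bijection $q\mapsto q^+$ from lower to upper tails:
$$\emptyset^+=(b),\qquad (a_1,a_2,\dots,a_j)^+=(b,\,a_1-b,\,a_2,\dots,a_j).$$
For $q$ lower, give both $pq$ and $pq^+$ the \textbf{weight} $(\operatorname{length}p,\operatorname{length}q)$. Order the weights lexicographically.

We claim that every face strictly lowers the weight, or lands in $P^+$, except for one face from $pq^+$ to $pq$. Deleting a letter of the head, or merging two of its letters, shortens the head. So does merging the last letter of the head with the first letter of the tail, because their sum is nonnegative. The remaining faces fix the head and shorten the tail by one. They take lower tails to lower tails. They take upper tails to upper tails, with one exception: the face which merges the initial $b$ with the next letter, or deletes it if the tail is $(b)$. This face takes $q^+$ to $q$, which proves the claim.

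So the weight defines an exhaustive, well ordered filtration of $P/P^+$, whose layers are direct sums of complexes $P_{pq^+}\to P_{pq}$. It remains to show that these maps are bijective. Write $O_p=O\ot E'_b$ and $Y=O^*\ot I_p$. Then
$$C_p=Y\ot K'_b,\qquad C_{p(a_1,\dots,a_j)}=Y\ot(K'_{a_1-b}\ot K'_{a_2}\ot\dots\ot K'_{a_j})^*\ot K_{a_1+\dots+a_j}.$$

Suppose $q$ is lower and nonempty. Since $K'_0=k$, this formula gives the same space for $pq^+$ and for $pq$. By the relation $r_{b,a_1-b}$, the face in question is the identity on $K_{a_1+\dots+a_j}$ and precomposes functionals with the inclusion $K'_{a_1}\subset K'_b\ot K'_{a_1-b}$. The composite
$$E'_b\ot K'_{a_1}\longrightarrow E'_b\ot K'_b\ot K'_{a_1-b}\xrightarrow{\ \mathrm{ev}\ot1\ }K'_{a_1-b}$$
is $\mu'$. So the face is the identity under this identification.

Suppose $q$ is empty. Then $C_{p(b)}=Y\ot K_b$, where the evaluation is the functional on $E'_b\ot K'_b$. The last face multiplies entries of $u_b$ into the right hand copy of $H$. It is the identity of $H\ot Y$ tensored with
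$$u_b:K_b\ot H\to K'_b\ot H,$$
which is bijective because $u_b$ is invertible.
\end{proof}

\subsection{The top cohomology is a space of traces}

The next three Lemmas will also be used in Section \ref{more}. So let $\HH(-,-)$ denote either $H(-,-)$ or $\overline H(-,-)$. For an $\HH(A,A)$-module $N$, define
$$\Tr_A(N)=\big(X_N/[A,X_N]\big)_d,\qquad \Omega_A=\Tr_A(\HH(A,A)).$$
The functor $\Tr_A$ is right exact and preserves direct sums.

\begin{lemma}\label{trace}
There is an isomorphism of vector spaces $\Ext^d_H(k,\HH(A,A))\cong\Omega_A$.
\end{lemma}

\begin{proof}
Let $N=\HH(A,A)$, and let $\tau$ be the automorphism of $A$ given on $V$ by $(-1)^{d+1}\sigma$. It fixes $\omega$, since $d(d+1)$ is even. Evaluate \eqref{diff} on $\omega=\sum x_i\ot y_i=\sum y_i\ot\sigma(x_i)$. This shows that $\Ext^d_H(k,N)$ is the quotient of $(X_N)_d$ by the elements $x\cdot m-m\cdot\tau(x)$, with $x\in V$ and $m\in(X_N)_{d-1}$.

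Since $V$ generates $A$, we have $[A,X]=[V,X]$ for any bimodule $X$. So $\tau^{-1}\ot1$ identifies our quotient with $\Tr_A(N')$, where $N'$ is $N$ with $u$ acting as $\tau^{-1}u$. The substitution $u\mapsto\tau^{-1}u$ fixes $D$ and defines an automorphism of $\HH(A,A)$. Hence $N'\cong N$.
\end{proof}

\subsection{The space of traces is infinite dimensional}

\begin{lemma}\label{transfer}
If $\HH(A,A')\neq0$ and $\Omega_A$ is infinite dimensional, then so is $\Omega_{A'}$.
\end{lemma}

\begin{proof}
Let $Z=\HH(A,A')$ and $Z'=\HH(A',A)$. As before, $X=A'\ot Z$ is a graded $(A,A')$-bimodule and $X'=A\ot Z'$ is a graded $(A',A)$-bimodule. Through $\Delta$, the spaces $Z'\ot Z$ and $Z\ot Z'$ are modules over $\HH(A,A)$ and $\HH(A',A')$, and
$$X\ot_{A'}X'\cong X_{Z'\ot Z},\qquad X'\ot_AX\cong X_{Z\ot Z'}.$$
Exchanging the two factors identifies the commutator quotients of these bimodules. We obtain an isomorphism of right $Z$-modules
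\begin{equation}\label{cyclic}
\Tr_A(Z'\ot Z)\cong\Tr_{A'}(Z\ot Z').
\end{equation}

The bimodule map $\HH(A,A)\ot Z\to Z'\ot Z$, $h\ot z\mapsto h_{(1)}\ot h_{(2)}z$, is bijective. By \eqref{antipode}, its inverse is $z'\ot z\mapsto z'_{(1)}\ot S(z'_{(2)})z$. So the left side of \eqref{cyclic} is $\Omega_A\ot Z$.

The bimodule map $\HH(A',A')\ot Z\to Z\ot Z'$, $h\ot z\mapsto h_{(1)}z\ot h_{(2)}$, is surjective. Indeed, its image contains $Z\ot1$. Suppose it contains $Z\ot z'$. Fix a letter, and let $g$, $g'$ and $g''$ be the corresponding matrices over $Z$, $Z'$ and $\HH(A',A')$. Since $g^t$ is invertible, for each $l$ there are $y_i\in Z$ such that $\sum_ig_{im}y_i$ is $1$ for $m=l$ and $0$ otherwise. Then
$$\sum_i\Delta(g''_{ij})(y_iz\ot z')=z\ot g'_{lj}z'.$$
The elements $g'_{lj}$ generate $Z'$, so surjectivity follows by induction.

Therefore the free right $Z$-module $\Omega_A\ot Z$ is a quotient of $\Omega_{A'}\ot Z$. A free module of infinite rank over a nonzero ring is not finitely generated, so $\Omega_{A'}$ is infinite dimensional.
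\end{proof}

A \textbf{skew polynomial ring} $Q$ has generators $x_1,\dots,x_d$ and relations $x_ix_j+p_{ij}x_jx_i=0$ for $i\neq j$, where $p_{ij}p_{ji}=1$. It is a regular algebra. Its space $K_a$ has a basis of multihomogeneous elements, one for each subset of $\{1,\dots,d\}$ of size $a$.

\begin{lemma}\label{skew}
For a skew polynomial ring $Q$, the space $\Omega_Q$ is infinite dimensional if $\HH=H$, or if $\HH=\overline H$ and $d\geq3$.
\end{lemma}

\begin{proof}
Let $N=k[t^{\pm1}]$. Send $u$ to $\operatorname{diag}(1,t,1,\dots,1)$ in the first case, and to $\operatorname{diag}(1,t,t^{-1},1,\dots,1)$ in the second. This defines a surjection $\HH(Q,Q)\to N$, and hence a surjection $\Omega_Q\to\Tr_Q(N)$. Setting $x_2,\dots,x_d$ to zero maps $X_N$ onto the bimodule $k[x_1]\ot N$, whose two actions agree. So $\Tr_Q(N)$ maps onto $x_1^d\ot N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
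Let $Q$ be the polynomial ring in $d$ variables. By Proposition \ref{big}, $H(Q,A)\neq0$. Now apply Lemmas \ref{skew}, \ref{transfer} and \ref{trace}.
\end{proof}

\section{Other versions of the Main Theorem}\label{more}

Let $\overline H=\overline H(A,A)$, and let $H^c$ be the quotient of $H$ in which $D$ is made central. These are the universal Hopf algebras coacting on $A$ with trivial and with central quantum determinant.

\begin{theorem}\label{sl}
The bimodule $\overline H$ has a free resolution whose rank in degree $i$ is $\dim A_i\cdot\dim K_i$, increased by $1$ for $i=2$ and by $d-1$ for $i=3$. If $d\geq3$, then $\Ext^d_{\overline H}(k,\overline H)$ is infinite dimensional. In that case $\overline H$ is homologically smooth of global dimension $d$ and is not Artin--Schelter Gorenstein.
\end{theorem}

\begin{theorem}\label{central}
If $d\geq3$, then $H^c$ is homologically smooth of global dimension $d+1$ and is not Artin--Schelter Gorenstein.
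\end{theorem}

For $d=2$ and $\dim V=n$, the ranks in Theorem \ref{sl} are $1,n^2,n^2,1$, as in \cite{cht,bichon}. So the Calabi--Yau property found there holds in no higher dimension. We first deduce the second Theorem from the first.

\begin{proof}[Proof of Theorem \ref{central}]
Let $\Lambda=H^c[t]/(t^d-D)$, with $t$ central. The relations of $B$ are homogeneous, so $u\mapsto ut$ gives an isomorphism $\Lambda\cong\overline H\ot k[t^{\pm1}]$. Thus $\Lambda$ has a resolution of length $d+1$ by finitely generated free bimodules. As an $H^c$-bimodule, $\Lambda$ is a sum of $d$ copies of $H^c$. Restricting the resolution and passing to a summand shows that $H^c$ is homologically smooth, of global dimension at most $d+1$.

Taking the coefficient of $t^0$ induces an isomorphism of $\Lambda$-modules $\Lambda\cong\Hom_{H^c}(\Lambda,H^c)$. By Shapiro's lemma and the K\"unneth formula,
$$\Ext^{d+1}_{H^c}(k,H^c)\cong\Ext^{d+1}_\Lambda(k,\Lambda)\cong\Ext^d_{\overline H}(k,\overline H),$$
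which is infinite dimensional.
\end{proof}

\subsection{The presentation with trivial determinant}

Let $\overline G=\bigoplus_{0<a<d}G_a$. In $T(\overline G)$, let $g_0=1$ and let $g_d$ be the scalar matrix $\omega\mapsto\omega'$. Define an algebra map $\psi:T(G)\to T(\overline G)$ by
$$g_a\mapsto g_a\quad(0<a\leq d),\qquad g_{a-d}\mapsto\iota'^{-1}g_a\iota\quad(0\leq a<d).$$
The relation $r_{a,-d}$ says that $u_a\iota D^{-1}=\iota'v_{d-a}$. Hence $\overline H(A,A')=T(\overline G)/(\psi\tR)$.

We have $\psi(r_{x,y})=0$ if $x$ or $y$ is $\pm d$. Since $\iota$ is a module isomorphism, the other relations become
\begin{equation}\label{slrel}
(g_a\ot g_b)\delta-\delta'g_{a+b}\quad(a+b\leq d),\qquad\theta'(g_a\ot g_b)-g_{a+b-d}\,\theta\quad(a+b\geq d),
\end{equation}
where $0<a,b<d$ and $\theta=\mu(\iota^{-1}\ot1):K_a\ot K_b\to K_{a+b-d}$. For $a+b=d$ both families occur, and we define the scalar $t_a(A)=\theta(\omega)$.

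Call an admissible word \textbf{reduced} if it is empty or its last letter lies in $\{1,\dots,d-1\}$. In an admissible word, $\pm d$ can only be followed by $\mp d$. So reduced words do not contain $\pm d$.

\begin{lemma}\label{slpbw}
Suppose $t_a(A)=t_a(A')$ for $0<a<d$. Then \eqref{slrel} satisfies the hypotheses of Proposition \ref{pbw}, so $\overline H(A,A')\neq0$. Let $\overline C_n$ denote the corresponding spaces. The map
$$\psi:\bigoplus_{w\text{ reduced of length }n}C_w\longrightarrow\overline C_n$$
is surjective. Its kernel is zero for $n\neq2$ and has dimension $d-1$ for $n=2$.
\end{lemma}

\begin{proof}
The quadratic parts of the two families overlap only when $a+b=d$, and then only in the line spanned by $\theta'\ot\omega$. The corresponding constant terms are $-t_a(A')$ and $-t_a(A)$. This proves (b) and the statement for $n=2$.

Fix a word $s=(a_1,\dots,a_n)$ in $\{1,\dots,d-1\}$. The $i$-th relation subspace of $M_s'^*\ot M_s$ is $M_s'^*\ot U_i+F_i\ot M_s$, where $U_i$ and $F_i$ are the images of $\delta$ and of the transpose of $\theta'$. Applying $\iota'^{-1}$ to every letter turns $\theta'$ into the product of $E'$. So, as in Lemma \ref{koszul}, there are bases of $M_s$ and $M_s'^*$ adapted to all the $U_i$ and all the $F_i$. Their tensor product proves (a).

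Using this basis, the intersection of the relation subspaces is the sum, over all choices of $U$ or $F$ at each $i<n$, of the corresponding intersections. Encode a choice by the word $w$ obtained from $s$ by replacing $a_i$ with $a_i-d$ wherever $F$ was chosen. The corresponding intersection is $\psi(C_w)$ if $w$ is admissible, and zero otherwise. This proves surjectivity.

Suppose $n\geq3$, and a basis vector $\lambda\ot m$ lies in two of these summands. Then $m\in U_i$ and $\lambda\in F_i$ for some $i$, which forces $a_i+a_{i+1}=d$. At a neighbouring position $j=i\pm1$ we have $m\in U_j$ or $\lambda\in F_j$. But $U_i\cap U_j=0$ and $F_i\cap F_j=0$, because $K_a$ and $K'_a$ vanish for $a>d$. So the sum is direct.

Finally, every element of $\overline C_3$ is $\psi(c)$ for some $c$ supported on reduced words. By (b), its two lifts are $\psi(c^L)$ and $\psi(c^R)$. Their difference lies in $\psi\tR$ by Proposition \ref{big}, which proves (c).
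\end{proof}

\begin{lemma}\label{match}
If $k$ is algebraically closed, there is a skew polynomial ring $Q$ with $t_a(Q)=t_a(A)$ for $0<a<d$.
\end{lemma}

\begin{proof}
For any regular algebra, write $\omega=\sum m_i\ot n_i$ for bases of $K_a$ and $K_{d-a}$. Rotating $a$ times gives $\omega=\sum n_i\ot\sigma(m_i)$, so $\iota(n_i^*)=\sigma(m_i)$. Hence $t_a$ is the trace of $\sigma^{-1}$ on $K_a$.

For $Q$, moving $x_i$ past $x_j$ multiplies a coefficient of $\omega$ by $p_{ij}$. So $\sigma$ is diagonal, with eigenvalues $\sigma_i=\prod_{j\neq i}p_{ij}$, and $t_a(Q)$ is the $a$-th elementary symmetric function of the $\sigma_i^{-1}$. Every tuple $(\sigma_i)$ with product $1$ occurs: take $p_{id}=\sigma_i$ and $p_{ij}=1$ for $i,j<d$. Now choose the $\sigma_i^{-1}$ to be the roots of $T^d+\sum_{0<a<d}(-1)^at_a(A)T^{d-a}+(-1)^d$.
\end{proof}

\subsection{Only $d$ further cells survive}

\begin{proof}[Proof of Theorem \ref{sl}]
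By Lemma \ref{slpbw}, $\overline P=\overline H\ot\overline C_\bullet\ot\overline H$ is a resolution of $\overline H$. Put
$$\widehat P=\overline H\ot_HP\ot_H\overline H,\qquad \widehat L=\overline H\ot_HL\ot_H\overline H.$$
These two complexes are homotopy equivalent, because $P$ and $L$ are. The quotient $H\to\overline H$ induces a map of normalized bar complexes, and this restricts to a surjective chain map $\psi:\widehat P\to\overline P$. It kills every word containing $\pm d$.

An admissible word is either reduced, or equal to $(d)$, or ends in a negative letter, or has the form $w(d)$ with $w$ ending in a negative letter. Let $Y^-$ and $Y^+$ be the parts of $\widehat P$ spanned by the last two kinds. Whenever $w$ is admissible and ends in a negative letter, $w(d)$ is admissible. If the final negative block of $w$ has sum $-b$, the last face from $w(d)$ to $w$ is induced by the transpose of $\iota:E_b\to K_{d-b}$, since $D=1$. It is therefore bijective. All other faces of $w(d)$ vanish or end in a positive letter.

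So $\partial$ followed by projection is an isomorphism $Y^+\to Y^-$. It follows that $Y^+\oplus\partial Y^+$ is an acyclic subcomplex, killed by $\psi$. The quotient $P'$ of $\widehat P$ by this subcomplex is free on the $C_w$ with $w$ reduced or $w=(d)$. By Lemma \ref{slpbw}, we have an exact sequence of complexes of free bimodules
\begin{equation}\label{ses}
0\to J\to P'\to\overline P\to0,
\end{equation}
where $J$ has rank $1$ in degree $1$, rank $d-1$ in degree $2$, and is zero elsewhere. Since $P'$ is homotopy equivalent to $\widehat L$, the cone of a map $J\to\widehat L$ is a resolution of $\overline H$. It has the stated ranks.

Now let $d\geq3$, and apply $\Hom_{\overline H}(-\ot_{\overline H}k,\overline H)$ to \eqref{ses}. As $J_d=0$, the long exact sequence gives a surjection
$$\Ext^d_{\overline H}(k,\overline H)\to\Ext^d_H(k,\overline H).$$
By Lemma \ref{trace}, the target is $\Omega_A$ for $\HH=\overline H$. Its dimension is unchanged by field extension, so we may assume that $k$ is algebraically closed. By Lemmas \ref{match} and \ref{slpbw}, there is a skew polynomial ring $Q$ with $\overline H(Q,A)\neq0$. By Lemmas \ref{skew} and \ref{transfer}, $\Omega_A$ is infinite dimensional.
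\end{proof}

\section{A conjectural duality theorem}\label{conj}

Theorem \ref{main} shows that $\aut(A)$ does not satisfy Poincar\'e duality. We expect it to satisfy the weaker duality that Bieri and Eckmann \cite{be} introduced for groups, in which the dualizing module may be infinite dimensional.

\begin{conjecture}
If $A$ is a regular algebra of dimension $d$ and $H=\aut(A)$, then $\Ext^i_H(k,H)=0$ for $i<d$.
\end{conjecture}

The case $i=0$ holds because an infinite dimensional Hopf algebra contains no nonzero integral. We have no proof for $0<i<d$. By Theorem \ref{main}, the question concerns only the finite complex \eqref{diff} with $N=H$.

\begin{thebibliography}{99}

\bibitem{araujo} M. Ara\'ujo, \emph{Coherence for adjunctions in a $4$-category}, arXiv:2207.02935.

\bibitem{ast} M. Artin, W. Schelter and J. Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991).

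\bibitem{bichon} J. Bichon, \emph{Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit}, Compos. Math. 149 (2013).

\bibitem{cogroupoids} J. Bichon, \emph{Hopf--Galois objects and cogroupoids}, Rev. Un. Mat. Argentina 55 (2014).

\bibitem{bdv} J. Bichon and M. Dubois-Violette, \emph{The quantum group of a preregular multilinear form}, Lett. Math. Phys. 103 (2013).

\bibitem{be} R. Bieri and B. Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. 20 (1973).

\bibitem{bg} A. Braverman and D. Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra 181 (1996).

\bibitem{brown} K. S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in Algorithms and Classification in Combinatorial Group Theory, Springer, 1992.

\bibitem{cww} A. Chirvasitu, C. Walton and X. Wang, \emph{On quantum groups associated to a pair of preregular forms}, J. Noncommut. Geom. 13 (2019).

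\bibitem{cht} B. Collins, J. H\"artel and A. Thom, \emph{Homology of free quantum groups}, C. R. Math. Acad. Sci. Paris 347 (2009).

\bibitem{hnuvvw} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen and X. Wang, \emph{A cogroupoid associated to preregular forms}, J. Noncommut. Geom. 18 (2024).

\bibitem{hnuvvw2} H. Huang et al., \emph{Quantum-symmetric equivalence for superpotential algebras}, preprint, 2025.

\bibitem{manin} Yu. I. Manin, \emph{Quantum Groups and Noncommutative Geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{nrs} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem{pp} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{rvdb} T. Raedschelders and M. Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, Adv. Math. 305 (2017).

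\bibitem{rv} E. Riehl and D. Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. 286 (2016).

\bibitem{skoldberg} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{smith} S. P. Smith, \emph{Some finite-dimensional algebras related to elliptic curves}, in Representation Theory of Algebras and Related Topics, CMS Conf. Proc. 19, 1996.

\bibitem{ww} C. Walton and X. Wang, \emph{On quantum groups associated to non-Noetherian regular algebras of dimension $2$}, Math. Z. 284 (2016).

\bibitem{wyz} X. Wang, X. Yu and Y. Zhang, \emph{Calabi--Yau property under monoidal Morita--Takeuchi equivalence}, Pacific J. Math. 290 (2017).

\end{thebibliography}

\end{document}
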